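\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title[Lenses and the differentiable pinching problem]{Lenses, Morse functions and the differentiable pinching problem in Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed four-manifold with a strictly quarter-pinched reversible Finsler metric is diffeomorphic to $S^4$ or $\mathbb{RP}^4$. In higher dimensions we show that Milnor's exotic spheres carry no such metric. No bound on the Cartan tensor, or on any other non-Riemannian quantity, is assumed.
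\end{abstract}

\maketitle

\section{Introduction}

The smooth structure of a pinched Riemannian manifold is usually studied with Toponogov's theorem, with convex sets, or with the Ricci flow. The last of these gave the solution of the differentiable pinching problem: a closed manifold with $1/4<\sec\leq1$ is diffeomorphic to a spherical space form. This is due to Chen \cite{Chen} in dimension four and to Brendle and Schoen \cite{BS} in general.

For the flag curvature $K$ of a Finsler metric these tools are missing, and the same problem is open. In the simply connected reversible case, $1/4<K\leq1$ is known to force the \emph{homotopy type} of a sphere; see Dazord \cite{Dazord} and Rademacher \cite{Rademacher}, who also treats non-reversible metrics. Arguments closer to the Riemannian ones have needed extra hypotheses. Kern's differentiable sphere theorem \cite{Kern} concerns almost Riemannian metrics, and Kondo's sphere theorem \cite{Kondo} restricts the tangent curvature and the tangent norms.

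We shall extract smooth information from the flag curvature alone, by means of the following sets. Fix a radius $a$ and let $A_p$ be the complement of the open ball of radius $a$ about $p$.

\begin{definition}
A \emph{lens} of a pair of distinct points $(p,q)$ is a connected component of $A_p\cap A_q$.
\end{definition}

The sets $A_p$ are not known to be convex. However, two of them can be tangent only at the midpoint of a geodesic joining their centres, and there the Jacobi fields of that single geodesic control the contact. It will follow that lenses may appear and disappear, but never merge or change shape. Every lens can thus be moved to a tiny one, which is easily understood.

Call a smooth function \emph{special} if it has exactly two critical points, both non-degenerate. Our main result is

\begin{theorem}\label{main}
Let $(M^n,F)$, $n\geq3$, be a closed connected reversible Finsler manifold with $K\geq1$ and $\inj>\pi/2$.
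\begin{enumerate}
\item There are special functions $h_{p,q}$ on $M$, depending smoothly on the pair of distinct points $(p,q)$, such that $h_{p,q}$ has its minimum at $p$, its maximum at $q$, and $h_{q,p}=-h_{p,q}$.
\item If $\tau$ is an isometric involution of $M$ without fixed points, there is a special function $h$ with $h\circ\tau=-h$.
\end{enumerate}
\end{theorem}

It has two applications to the pinching problem.

\subsection*{The solution in dimension four.}
Here the homotopy type is far from determining the smooth structure. The smooth Poincar\'e conjecture is not available, and there are smooth manifolds homotopy equivalent but not diffeomorphic to $\mathbb{RP}^4$ \cite{CS}, even among those covered by the standard sphere \cite{FS}. We prove that only the standard $S^4$ and $\mathbb{RP}^4$ carry reversible metrics with $1/4<K\leq1$ (Theorem \ref{four}). The constant is optimal, as $\mathbb{CP}^2$ shows.

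\subsection*{Exotic spheres.}
Before the work of Brendle and Schoen, Weiss \cite{Weiss} showed that quarter-pinched Riemannian spheres have maximal \emph{Morse perfection}, and that many exotic spheres do not; see also Grove and Wilhelm \cite{GW}. We extend the first of these facts to reversible Finsler metrics (Theorem \ref{exotic}). This rules out exotic spheres in every dimension $4m-1\geq7$, among them $14$ of the $27$ oriented exotic $7$-spheres.

\begin{remark}
We do not solve the problem in all dimensions. Exotic spheres of maximal Morse perfection, if there are any, are not excluded. Reversibility is used in an essential way.
\end{remark}

\begin{remark}
The concavity of large distance spheres also underlies the proof of the Riemannian sphere theorem by Gromov and Eschenburg \cite{Eschenburg}, and Lemma \ref{hessian} is a second variation argument of Frankel's type \cite{Frankel}. Our space of lenses is a Stein factorization, as used for maps with definite folds (see \cite{Wrazidlo}). Pairwise intersections in a family of hypersurfaces are studied, for a different purpose, by Lange \cite{Lange}.
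\end{remark}

In $\S$\ref{prelim} we fix notation and prove the only curvature estimate that we need. Lenses are studied in $\S$\ref{lenses}, and Theorem \ref{main} is proved in $\S$\ref{special}. The last two sections contain the applications.

\section{Preliminaries}\label{prelim}

\subsection{Distance functions}
We refer to \cite{BCS} for the basic theory. Finsler metrics are smooth and strongly convex away from the zero section, and \emph{reversible}: $F(-v)=F(v)$. The distance $d$ is then symmetric.

Put $r_p=d(p,\cdot)$. The function $r_p(x)$ is smooth in $(p,x)$ where $0<d(p,x)<\inj$. There, ${\rm d}r_p(x)=g_v(v,\cdot)$, where $g$ is the fundamental tensor and $v$ is the final velocity of the unit speed minimal geodesic from $p$ to $x$. This covector has norm one and determines $v$. Following the geodesic backwards, we obtain
\begin{equation}\label{twist}
0<r_p(x)=r_q(x)<\inj,\quad p\neq q\qquad\Longrightarrow\qquad {\rm d}r_p(x)\neq{\rm d}r_q(x).
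\end{equation}

Until the end of $\S$\ref{special}, $(M,F)$ is as in Theorem \ref{main} and $a$ is fixed with $\pi/2<a<\inj$. Since $K\geq1$, we have $a<\pi$. We write
\[
A_p=\{r_p\geq a\},\qquad S_p=\{r_p=a\}.
\]
The set $A_p$ is a compact manifold whose boundary is the sphere $S_p$. Each of its components meets $S_p$, so $A_p$ and its interior are connected.

\subsection{The curvature estimate}

\begin{lemma}\label{hessian}
Let $\gamma:[-a,a]\to M$ be a unit speed geodesic, and let $p=\gamma(-a)$, $x=\gamma(0)$, $q=\gamma(a)$. Then $x$ is a critical point of $r_p+r_q$, and the Hessian at $x$ is negative definite on $\ker{\rm d}r_p(x)$.
\end{lemma}

\begin{proof}
By reversibility, ${\rm d}r_q(x)=-{\rm d}r_p(x)$. Let $w\in\ker{\rm d}r_p(x)$ have length one for $g_{\dot\gamma(0)}$, and extend it to a parallel field $w(t)$ along $\gamma$. It is $g_{\dot\gamma}$-orthogonal to $\dot\gamma$. Put $\varphi(t)=\sin(a-|t|)/\sin a$, and take a piecewise smooth variation $\gamma_s$ with fixed endpoints and variation field $\varphi w$. Then
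\[
(r_p+r_q)(\gamma_s(0))\leq{\rm length}(\gamma_s),
\]
with equality at $s=0$. The second variation formula gives
\[
{\rm Hess}(r_p+r_q)(w,w)\leq\int_{-a}^a(\dot\varphi^2-\varphi^2)\,{\rm d}t=2\cot a<0.\qedhere
\]
\end{proof}

No tangent curvature appears in this computation, because the two halves of $\gamma$ form one unbroken geodesic.

\subsection{Pinched metrics}
We shall use the reversible case of Rademacher's extension of Klingenberg's estimate.

\begin{theorem}[Rademacher \cite{Rademacher}]\label{injectivity}
A closed simply connected reversible Finsler manifold of dimension $n\geq3$ with $1/4<K\leq1$ has $\inj\geq\pi$.
\end{theorem}

For such a manifold, $\delta=\min K>1/4$. The metric $\sqrt\delta\,F$ has $K\geq1$ and $\inj\geq\pi\sqrt\delta>\pi/2$, so Theorem \ref{main} applies to it.

\section{The geometry of lenses}\label{lenses}

\subsection{The incidence space}
Let $C=\{(p,q)\in M\times M:p\neq q\}$, and consider
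\begin{align*}
E&=\{(p,q,x)\in C\times M: r_p(x)\geq a,\ r_q(x)\geq a\},\\
E^\circ&=\{(p,q,x)\in C\times M: r_p(x)>a,\ r_q(x)>a\},\\
\Lambda&=\{(\exp_x(-av),\exp_x(av),x): v\in T_xM,\ F(v)=1\}.
\end{align*}
Since $a<\inj$, the set $\Lambda$ is a copy of the unit sphere bundle inside $E$. The involution $\sigma$ that exchanges $p$ and $q$ acts freely on all these spaces. The words \emph{invariant} and \emph{equivariant} will refer to $\sigma$.

As $x\in A_p$ if and only if $p\in A_x$, the projection $(p,q,x)\mapsto x$ makes $E$ a fibre bundle over $M$. Its fibre is the space of pairs of distinct points of $A_x$. Likewise, $E^\circ$ is a bundle whose fibre consists of the pairs of distinct interior points of $A_x$. Hence $E$ is a manifold with corners, and \emph{$E^\circ$ is connected}.

Choose a bump function $\chi\geq0$ supported in $(0,\inj)$, with $\chi(a)>0$. Moving $p$ and $q$ by the flow of the radial field $\chi(r_x)\partial_{r_x}$ defines an equivariant deformation $P_t:E\to E$, $t\geq0$, with
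\begin{equation}\label{push}
P_0={\rm id},\qquad P_t(E)\subset E^\circ\quad\text{for }t>0.
\end{equation}

\subsection{Regular and singular lenses}

\begin{lemma}\label{dichotomy}
Let $(p,q,x)\in E$.
\begin{enumerate}
\item If $(p,q,x)\in\Lambda$, then $x$ is an isolated point of $A_p\cap A_q$.
\item If $(p,q,x)\notin\Lambda$ and $x\in S_p\cap S_q$, then ${\rm d}r_p(x)$ and ${\rm d}r_q(x)$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s=r_p+r_q-2a$ and $u=r_p-r_q$, and take coordinates $y$ centred at $x$. Both functions vanish at $x$, and ${\rm d}u(x)=2\,{\rm d}r_p(x)$. By Lemma \ref{hessian} there are $b,c>0$ such that, near $x$,
\[
s\leq b|y|^2,\qquad s\leq-c|y|^2+bu^2 .
\]
On $A_p\cap A_q$ we have $|u|\leq s$. Hence $0\leq-c|y|^2+b^3|y|^4$ there, and for small $y$ this forces $y=0$.

(2) Two dependent unit covectors of a reversible norm are equal or opposite. They are not equal, by (\ref{twist}). If they are opposite, the minimal geodesics from $x$ to $p$ and to $q$ start in opposite directions, so $(p,q,x)\in\Lambda$.
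\end{proof}

A lens is therefore of one of two kinds. A \emph{singular} lens is a single point $x$ with $(p,q,x)\in\Lambda$. A \emph{regular} lens is a compact connected $n$-manifold with corners. In both cases the lens is open in $A_p\cap A_q$, so each pair has finitely many lenses. The \emph{faces} of a lens $L$ are $L\cap S_p$ and $L\cap S_q$.

\subsection{Transport of regular lenses}

\begin{lemma}\label{stable}
Let $L_0$ be a regular lens of $(p_0,q_0)$. There are neighbourhoods $U$ of $L_0$ and $O$ of $(p_0,q_0)$, and diffeomorphisms $\Phi_{p,q}$ of $M$ depending smoothly on $(p,q)\in O$, such that $\Phi_{p_0,q_0}={\rm id}$ and
\[
A_p\cap A_q\cap U=\Phi_{p,q}(L_0).
\]
This set is a regular lens of $(p,q)$.
\end{lemma}

\begin{proof}
Take $O$ to be a coordinate ball. By Lemma \ref{dichotomy}(2) and a partition of unity, the coordinate fields of $O$ lift to fields on $O\times M$ which annihilate $r_p$ near $\{(p_0,q_0)\}\times(L_0\cap S_{p_0})$ and annihilate $r_q$ near $\{(p_0,q_0)\}\times(L_0\cap S_{q_0})$. Integrating along the rays of $O$ gives $\Phi_{p,q}$.

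After shrinking $O$, we have $r_p\circ\Phi_{p,q}=r_{p_0}$ and $r_q\circ\Phi_{p,q}=r_{q_0}$ on fixed neighbourhoods of the respective faces. At the other points of $L_0$ the corresponding inequality is strict, and it persists. So $\Phi_{p,q}^{-1}(A_p\cap A_q)$ meets a fixed neighbourhood of $L_0$ exactly in $L_0$. The formula follows, with a smaller neighbourhood $U$ and a smaller $O$. The set in question is connected, is open and closed in $A_p\cap A_q$, and is not a point.
\end{proof}

Let $W$ be the set of triples $(p,q,L)$, where $L$ is a regular lens of $(p,q)$. Lemma \ref{stable} provides charts in which $W\to C$ is a local diffeomorphism. Different lenses of one pair have disjoint neighbourhoods, so $W$ is Hausdorff. By the same lemma, the map
\begin{equation}\label{bundle}
E^\circ\to W,\qquad (p,q,x)\mapsto(p,q,\text{the lens through }x),
\end{equation}
is a fibre bundle whose fibres are the interiors of the lenses. Thus $W$ is a connected manifold, on which $\sigma$ acts freely.

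\begin{proposition}\label{transport}
The product bundle $W\times M\to W$ has an invariant Ehresmann connection with the following property. The parallel transport $\Psi\in{\rm Diff}(M)$ along any path from $(p_0,q_0,L_0)$ to $(p_1,q_1,L_1)$ maps $L_0$ onto $L_1$, faces onto the corresponding faces, and satisfies
\[
r_{p_1}\circ\Psi=r_{p_0}\ \text{ near }L_0\cap S_{p_0},\qquad
r_{q_1}\circ\Psi=r_{q_0}\ \text{ near }L_0\cap S_{q_0}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{stable}, the set $\mathcal L=\{((p,q,L),x):x\in L\}$ is closed in $W\times M$, and near each of its points it is defined by $r_p\geq a$, $r_q\geq a$. We require the horizontal spaces to annihilate $r_p$ near $\mathcal L\cap\{r_p=a\}$, and $r_q$ near $\mathcal L\cap\{r_q=a\}$. These are affine conditions on the connection, and they can be met locally by Lemma \ref{dichotomy}(2). We patch local solutions together and average under $\sigma$.

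Parallel transport exists because $M$ is compact. A horizontal curve lies in $\mathcal L$, or in one of its two faces, for a set of times that is both open and closed. The assertions follow.
\end{proof}

\subsection{Height functions}

\begin{definition}
A smooth function $f$ on $M$ is a \emph{height function} for a lens $L$ of $(p,q)$ if at each $x\in L$ there is a vector $X$ such that
\[
{\rm d}f(X)>0,\qquad {\rm d}r_p(X)>0\ \text{ if }x\in S_p,\qquad {\rm d}r_q(X)<0\ \text{ if }x\in S_q .
\]
\end{definition}

The condition involves only ${\rm d}f$ at the points of $L$. If it holds, then $-f$ is a height function for $L$ as a lens of $(q,p)$.

Fix a smooth function $\rho$ supported in $(0,\inj)$, with $\rho(t)=t$ near $a$, and put
\[
f^0_{p,q}=\rho\circ r_p-\rho\circ r_q .
\]

\begin{lemma}\label{small}
As $(p,q,x)\in E$ tends to $(p_0,q_0,x_0)\in\Lambda$, the lens of $(p,q)$ through $x$ shrinks to $x_0$. Moreover, $\Lambda$ has an open invariant neighbourhood $N\subset E$ such that, for $(p,q,x)\in N$, the function $f^0_{p,q}$ is a height function for the lens through $x$.
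\end{lemma}

\begin{proof}
By Lemma \ref{dichotomy}(1), every small coordinate sphere about $x_0$ misses $A_{p_0}\cap A_{q_0}$. It then misses $A_p\cap A_q$ for nearby $(p,q)$, and so it encloses the lens through $x$. This proves the first claim.

Choose a vector field $X$ with ${\rm d}r_{p_0}(X)>0$ at $x_0$. Then ${\rm d}r_{q_0}(X)<0$ and ${\rm d}f^0_{p_0,q_0}(X)>0$ at $x_0$. These three inequalities persist near $(p_0,q_0,x_0)$, which gives the second claim.
\end{proof}

\begin{proposition}\label{height}
Every lens has a height function.
\end{proposition}

\begin{proof}
For a singular lens this is contained in Lemma \ref{small}. By (\ref{push}), the set $N\cap E^\circ$ is not empty. Hence there is a regular lens $(p_1,q_1,L_1)$ with height function $f^0_{p_1,q_1}$. Any other regular lens can be joined to it by a path in $W$. If $\Psi$ is the parallel transport along this path, then $f^0_{p_1,q_1}\circ\Psi$ is a height function, by Proposition \ref{transport}.
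\end{proof}

\section{Special functions}\label{special}

\subsection{From height functions to special functions}

\begin{proposition}\label{morse}
Suppose that $f$ is a height function for all the lenses of $(p,q)$. Then there is a special function $h$ with its minimum at $p$ and its maximum at $q$. Furthermore:
\begin{enumerate}
\item If $f=f_{p,q}$ is given for all $(p,q)\in C$, smoothly and with $f_{q,p}=-f_{p,q}$, then $h$ can be chosen with the same two properties.
\item If $\tau$ is an isometric involution with $\tau p=q$ and $f\circ\tau=-f$, then $h$ can be chosen with $h\circ\tau=-h$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf I.} We first construct a vector field. The manifold is covered by $A_p\cap A_q$ and the compact sets
\[
H_p=\{r_p\leq\min(r_q,a)\},\qquad H_q=\{r_q\leq\min(r_p,a)\}.
\]
Fix an auxiliary Riemannian metric, preserved by $\tau$ in case (2), and let $u_p$ be its squared distance from $p$. We claim that there is a smooth field $X$, equal to $\frac12\nabla u_p$ near $p$ and to $-\frac12\nabla u_q$ near $q$, such that
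\begin{equation}\label{field}
Xr_p>0\ \text{ on }H_p\setminus\{p\},\qquad Xr_q<0\ \text{ on }H_q\setminus\{q\},\qquad Xf>0\ \text{ on }A_p\cap A_q .
\end{equation}
These conditions are convex, so it suffices to meet them locally.

Along a unit speed Finsler geodesic $\gamma$ from $p$ we have $\frac12\nabla u_p=t\dot\gamma(t)+O(t^2)$, uniformly in $\gamma$. So the prescribed field satisfies (\ref{field}) near $p$, and similarly near $q$. A point of $A_p\cap A_q$ lies in $H_p$ exactly when it lies in $S_p$, and in $H_q$ exactly when it lies in $S_q$. There the required vector exists by the definition of a height function. At any other point, two conditions are imposed only if $r_p=r_q<a$. Then ${\rm d}r_p$ and ${\rm d}r_q$ are distinct unit covectors by (\ref{twist}), so some vector is positive for the first and negative for the second. This proves the claim.

In case (1) we use a partition of unity on $C\times M$, and then replace $X_{p,q}$ by $\frac12(X_{p,q}-X_{q,p})$. In case (2) we replace $X$ by $\frac12(X-\tau_*X)$.

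\smallskip
{\bf II.} Every non-constant orbit of $X$ runs from $p$ to $q$. Indeed, on $H_p$ we have $Xr_p>0$ where $r_p=a$, and $X(r_p-r_q)>0$ where $r_p=r_q$. So $H_p$ is preserved by the backward flow, and by (\ref{field}) all backward orbits in $H_p$ converge to $p$. In the same way $H_q$ is preserved by the forward flow.

Let $x\neq q$. Its backward orbit cannot stay in $H_q$, since $r_q$ would grow along it at a definite rate. Once it has left $H_q$, it does not return. It cannot then stay in the compact set $A_p\cap A_q$, where $Xf>0$. So it enters $H_p$ and converges to $p$. The argument for forward orbits is symmetric.

\smallskip
{\bf III.} Near $p$ we have $Xu_p=2u_p$, and near $q$ we have $Xu_q=-2u_q$. By step II these germs extend uniquely, along the flow, to smooth functions $u_-$ on $M\setminus\{q\}$ and $u_+$ on $M\setminus\{p\}$ with
\[
Xu_-=2u_-,\qquad Xu_+=-2u_+ .
\]
The product $u_-u_+$ is constant on orbits, and each non-constant orbit crosses a small sphere about $p$. So the product lies between two positive constants. In particular $u_-\to\infty$ at $q$ and $u_+\to\infty$ at $p$.

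Choose $R>0$ with $R^2>\sup u_-u_+$. Choose a smooth $\beta$ with $\beta'>0$ on $[0,1)$ and $\beta=1$ on $[1,\infty]$, and put
\[
h=\beta(u_-/R)-\beta(u_+/R).
\]
At each point other than $p$ and $q$, one of $u_\pm$ is smaller than $R$, so $Xh>0$. Near $p$ we have $h=\beta(u_p/R)-1$, which has a non-degenerate minimum, and similarly $q$ is a non-degenerate maximum. Thus $h$ is special.

In case (1), the functions $u_\pm$ are smooth in $(p,q)$ and the bounds are locally uniform. We take $R$ to be a smooth symmetric function on $C$. The symmetry in either case exchanges $u_-$ and $u_+$, and therefore changes the sign of $h$.
\end{proof}

\begin{corollary}\label{disc}
\begin{enumerate}
\item $M$ is a twisted sphere, and each $A_x$ is a closed disc.
\item Every lens is contractible.
\item $\Lambda$ is an equivariant strong deformation retract of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
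(1) The lenses of a pair are finitely many disjoint compact sets. So the functions of Proposition \ref{height} can be combined into one height function for all of them. By Proposition \ref{morse}, $M$ has a special function, and is therefore a union of two smooth discs along their boundary. The ball $\{r_x\leq a\}$ is also a smooth disc. By the disc theorem, some diffeomorphism of $M$ carries it onto one of the two discs, and $A_x$ onto the other.

(2) By Proposition \ref{transport} all regular lenses are diffeomorphic, so it suffices to examine one. Fix $o\in M$ and a small $\eta>0$. If $p\neq q$ are close enough to $o$, then
\[
\{r_o\geq a+\eta\}\subset A_p\cap A_q\subset\{r_o\geq a-\eta\},
\]
and $r_p$, $r_q$ increase along the geodesics from $o$ in the shell $|r_o-a|\leq\eta$. Hence $A_p\cap A_q$ deformation retracts onto $\{r_o\geq a+\eta\}$, which is diffeomorphic to $A_o$.

(3) The inclusion $\Lambda\subset E$ is a map of bundles over $M$. By (1) and coning, $v\mapsto\exp_x(av)$ extends from the unit sphere of $T_xM$ to a homeomorphism of the unit ball onto $A_x$. On the fibre over $x$ the inclusion thus becomes $v\mapsto(-v,v)$, from the sphere to the space of pairs of distinct points of the ball. This is a homotopy equivalence.

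Hence $\Lambda\subset E$ is a weak homotopy equivalence, and so is $\Lambda/\sigma\subset E/\sigma$. The latter is a closed inclusion of ANRs, so $E/\sigma$ strongly deformation retracts onto $\Lambda/\sigma$. We lift this deformation to the double cover.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For part (1) we must choose the height functions coherently, also at the pairs where a lens is born. This is done in steps I to III. Step IV proves part (2).

\smallskip
{\bf I.} Let $R_t$, $0\leq t\leq1$, be the deformation of Corollary \ref{disc}(3), and let $N$ be as in Lemma \ref{small}. The set of those $e\in E$ with $R_t(e)\in N$ for all $t$ is an open neighbourhood of $\Lambda$. Choose a continuous invariant function $\phi:E\to[0,1]$ which vanishes near $\Lambda$ and equals $1$ outside this set. Then $R_{\phi(e)}(e)\in N$ for every $e\in E$. Put
\[
G_t(e)=P_{t\phi(e)\epsilon(e)}\bigl(R_{t\phi(e)}(e)\bigr),
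\]
where the continuous invariant function $\epsilon>0$ is so small that $G_1(E)\subset N$. This homotopy is equivariant, starts at the identity, and is stationary near $\Lambda$. By (\ref{push}), it maps $E^\circ$ into $E^\circ$. Fix a closed invariant neighbourhood $N'$ of $\Lambda$ contained in the interior of $\{\phi=0\}$.

\smallskip
{\bf II.} The bundle (\ref{bundle}) has contractible fibres, and $\sigma$ acts freely on its base. So it has a continuous equivariant section $s:W\to E^\circ$. Projecting $G_t\circ s$ to $W$ gives an equivariant homotopy $k_t:W\to W$ such that:
\begin{itemize}
\item $k_0={\rm id}$;
\item $k_t$ is stationary on a neighbourhood of $s^{-1}(N')$;
\item $k_1(W)$ lies in the image of $N\cap E^\circ$, which is open in $W$.
\end{itemize}
By smooth approximation on $W/\sigma$, we may take the homotopy to be smooth and keep these properties.

For $\ell=(p,q,L)\in W$, write $k_1(\ell)=(p_1,q_1,L_1)$, and let $\Psi_\ell$ be the parallel transport along $t\mapsto k_t(\ell)$. By Lemma \ref{small} and Proposition \ref{transport},
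\[
f_\ell=f^0_{p_1,q_1}\circ\Psi_\ell
\]
is a height function for $L$. It depends smoothly on $\ell$, satisfies $f_{\sigma\ell}=-f_\ell$, and equals $f^0_{p,q}$ if $s(\ell)\in N'$. For a singular lens $\ell$ of $(p,q)$ we put $f_\ell=f^0_{p,q}$.

\smallskip
{\bf III.} We claim that each point of $E$ has a neighbourhood in $C\times M$ carrying a smooth function $\tilde f$ with the following property. At every $(p,q,x)\in E$ in this neighbourhood, $\tilde f(p,q,\cdot)$ agrees near $x$ with $f_\ell$, where $\ell$ is the lens through $x$.

At a point of $E\setminus\Lambda$ this follows from Lemma \ref{stable}. At a point of $\Lambda$ we take $\tilde f=f^0$. Indeed, by Lemma \ref{small} a regular lens $\ell$ through a nearby point is so small that $s(\ell)\in N'$.

We combine the functions $\tilde f$, and the zero function on the complement of $E$, by a partition of unity on $C\times M$. At a point of $E$ all the functions involved have the same value and the same differential along $M$, so the combination $f_{p,q}$ has them too. Hence $f_{p,q}$ is a height function for all the lenses of $(p,q)$. Replacing it by $\frac12(f_{p,q}-f_{q,p})$ does not change these differentials. Part (1) now follows from Proposition \ref{morse}(1).

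\smallskip
{\bf IV.} Let $\tau$ be as in part (2). Choose any $p$ and put $q=\tau p$. Then $\tau$ permutes the lenses of $(p,q)$. It preserves none of them, since by Corollary \ref{disc}(2) and the Lefschetz theorem it would otherwise have a fixed point. So the lenses come in pairs $L$, $\tau L$.

Choose one lens $L$ from each pair, and a height function $f_L$ for it which vanishes near all the other lenses. Then $-f_L\circ\tau$ is a height function for $\tau L$. Therefore
\[
f=\sum_L\,(f_L-f_L\circ\tau)
\]
is a height function for all the lenses, and $f\circ\tau=-f$. Part (2) follows from Proposition \ref{morse}(2). \qed

\section{Quarter-pinched four-manifolds}

\subsection{Statement of the result}

\begin{theorem}\label{four}
A closed connected four-manifold with a reversible Finsler metric of flag curvature $1/4<K\leq1$ is diffeomorphic to $S^4$ or to $\mathbb{RP}^4$.
\end{theorem}

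We use two classical results. By Cerf \cite{Cerf}, every diffeomorphism of $S^3$ extends to a diffeomorphism of $D^4$. By Livesay \cite{Livesay}, together with the uniqueness of smooth structures in dimension three, the quotient of $S^3$ by a smooth free involution is diffeomorphic to $\mathbb{RP}^3$.

\subsection{Proof of Theorem \ref{four}}
Let $M$ be the manifold. Its universal cover $\widetilde M$ is compact, by the Bonnet--Myers theorem. By Theorems \ref{injectivity} and \ref{main} it is a twisted sphere, and so it is diffeomorphic to $S^4$ by Cerf's theorem. Its Euler characteristic is $2$, so the deck group has order at most two.

Suppose that this group is generated by an involution $\tau$. Let $h$ be given by Theorem \ref{main}(2). Since $\tau$ exchanges the minimum and the maximum of $h$, the value $0$ is regular and $h^{-1}(0)\cong S^3$. By Livesay's theorem, $h^{-1}(0)/\tau\cong\mathbb{RP}^3$.

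For small $\epsilon>0$, the image of $\{|h|\leq\epsilon\}$ in $M$ is the non-trivial interval bundle over this $\mathbb{RP}^3$. The rest of $M$ is a copy of the disc $\{h\leq-\epsilon\}$. The standard $\mathbb{RP}^4$ is made of the same two pieces. By Cerf's theorem, the diffeomorphism type does not depend on how the disc is attached. \qed

\section{Exotic spheres}

\begin{definition}[Weiss \cite{Weiss}]
The \emph{Morse perfection} of a closed manifold is the largest $k$ for which it has a smooth family of special functions $h_z$, $z\in S^k$, with $h_{-z}=-h_z$.
\end{definition}

The Morse perfection is at most the dimension, and the standard sphere attains this bound. We quote the following result of concordance theory; see also \cite{GW,Wrazidlo}.

\begin{theorem}[Weiss \cite{Weiss}]\label{weiss}
Let $m\geq2$, and let $\Sigma^{4m-1}$ be a homotopy sphere bounding a parallelizable manifold whose signature is an odd multiple of $8$. Then the Morse perfection of $\Sigma$ is less than $4m-1$.
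\end{theorem}

These spheres are the odd multiples of Milnor's generator of the cyclic group $bP_{4m}$. For $m=2$ this group has order $28$.

\begin{theorem}\label{exotic}
A closed simply connected reversible Finsler manifold $M^n$, $n\geq3$, with $1/4<K\leq1$ is a twisted sphere of Morse perfection $n$. In particular, none of the spheres in Theorem \ref{weiss} carries a reversible Finsler metric with $1/4<K\leq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{injectivity}, we may apply Theorem \ref{main} after rescaling. So $M$ is a twisted sphere, and there is a homeomorphism $\theta:S^n\to M$. The map $z\mapsto(\theta(z),\theta(-z))$ from $S^n$ to $C$ intertwines the antipodal map with $\sigma$. Both actions are free, so this map can be approximated by a smooth map $z\mapsto(p(z),q(z))$ with the same property. The functions $h_{p(z),q(z)}$ of Theorem \ref{main}(1) form the required family.
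\end{proof}

\end{document}
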